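# Stretch lines that have no negative limit in $\mathcal{PML}$

Claude

*Autonomous unpublished manuscript*

We show that a stretch line of Thurston's metric need not converge in the negative direction to a point of the Thurston boundary. On every surface of complexity $\xi\ge2$ there are examples with minimal filling stump whose limit set is the whole simplex of measures, of any dimension from $1$ to $\lfloor(\xi+1)/2\rfloor$.

## 1 Introduction

The subject of this paper is the behavior at infinity of geodesics in Thurston's asymmetric metric. Let $S$ be an oriented surface of genus $g$ with $p$ punctures, let $\xi=3g-3+p$ be its complexity, and let $\mathcal T$ be its Teichmüller space. Through each point of $\mathcal T$, every maximal geodesic lamination determines a geodesic of Thurston's metric, called a *stretch line* [22]. Papadopoulos [19] proved that stretch lines converge in the positive direction to points of the Thurston boundary $\mathcal{PML}$.

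The negative half of a stretch line is called an *anti-stretch ray*. Its behavior is governed by the *stump*, the largest compact sublamination that carries a transverse measure of full support. Théret [21] took up the problem of whether anti-stretch rays converge. He proved that they do when the stump is uniquely ergodic. He also found a class of rays whose stump is a multicurve and which converge to its barycenter; see the survey [20, Section 7] and Huang, Ohshika and Papadopoulos [10, Theorem 3.8]. To our knowledge the general problem has remained open, and no ray without a limit was known.

Théret's results parallel those of Masur [17] for Teichmüller rays. In that setting Lenzhen [12] showed that convergence can fail, by gluing two tori whose slopes have very different continued fractions. Examples with minimal foliations were later given in [11], [4] and [1], examples with limit sets of higher dimension and nonminimal foliations in [14], and Weil–Petersson examples in [2]. We use Lenzhen's idea to answer Théret's question.

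**Theorem 1** *Suppose $\xi\ge2$ and $1\le d\le\lfloor(\xi+1)/2\rfloor$. There is a minimal filling lamination $\lambda$ on $S$, with a $d$–dimensional simplex of projective measures, such that the limit set of every anti-stretch ray with stump $\lambda$ is this whole simplex. In particular, none of these rays converges in Thurston's compactification.*

The hypothesis $\xi\ge2$ is necessary, since for $\xi=1$ every nonempty stump is uniquely ergodic. A minimal lamination has at most $\xi$ ergodic measures, so for $\xi\le3$, and in particular in genus two, the theorem reaches the largest dimension possible for a minimal filling stump.

We also give explicit nonconvergent rays in terms of continued fractions, and we show that nonconvergence is typical, in the sense of Baire category, among non-uniquely ergodic laminations.

## 2 Preliminaries

General references are [8] and [22]. A *curve* is the isotopy class of an essential nonperipheral simple closed curve, and $T_\gamma$ is the Dehn twist about $\gamma$. Let $\mathcal{ML}$ be the space of compactly supported measured laminations. We write $\ell_X$ for length on $X\in\mathcal T$ and $i$ for intersection number.

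Fix $O\in\mathcal T$ and identify $\mathcal{PML}$ with $\{\ell_O=1\}\subset\mathcal{ML}$. Put $\hat\nu=\nu/\ell_O(\nu)$. For a lamination $\lambda$, let $\Delta(\lambda)\subset\mathcal{PML}$ be the simplex of measures supported in $\lambda$.

A sequence $X_n$ converges to the class of $\eta\in\mathcal{ML}\setminus\{0\}$ if there are $\rho_n>0$ with $\rho_n\ell_{X_n}(\alpha)\to i(\eta,\alpha)$ for all curves $\alpha$. In that case $\rho_n\to0$, and the convergence holds for all $\alpha\in\mathcal{ML}$ (see [23, Section 3]). The *limit set* of a ray is the set of its accumulation points in $\mathcal{PML}$.

Let $X(s)$ be the stretch line of a maximal lamination $\mu$. For $s<s'$ there is an $e^{s'-s}$–Lipschitz map $X(s)\to X(s')$, homotopic to the identity, that multiplies arc length on $\mu$ by exactly $e^{s'-s}$. We only need the following consequence.

**Definition** A *backward ray along* a lamination $\lambda$ is a continuous path $X_t$, $t\ge0$, in $\mathcal T$ such that, with $\ell_t=\ell_{X_t}$,

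- (R1) $\ell_0(\alpha)\le e^t\ell_t(\alpha)$ for every $\alpha\in\mathcal{ML}$;
- (R2) $\ell_0(\nu)=e^t\ell_t(\nu)$ for every $\nu\in\mathcal{ML}$ supported in $\lambda$.

An anti-stretch ray $X_t=X(-t)$ is a backward ray along any sublamination of its stump. So is any other geodesic of Thurston's metric that maximally stretches $\lambda$, when read backwards.

We now collect the length estimates we use. By the Collar Lemma [3], for a curve $\gamma$ and $\nu\in\mathcal{ML}$,

$$\ell_Y(\nu)\ge i(\nu,\gamma)\,w(\ell_Y(\gamma)),\qquad w(a)=2\operatorname{arcsinh}\frac1{\sinh(a/2)}.\tag{1}$$

A *short marking* on $Y$ consists of a pants decomposition, built by repeatedly choosing a shortest curve disjoint from those already chosen, together with a shortest dual curve $\bar\gamma$ for each pants curve $\gamma$. The pants curves have uniformly bounded length, and $\ell_Y(\bar\gamma)\le C(1+|\log\ell_Y(\gamma)|)$. By Lenzhen, Rafi and Tao [15, Proposition 3.1], every curve $\beta$ satisfies

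$$\ell_Y(\beta)\le C\sum_\gamma\big(i(\beta,\gamma)\,\ell_Y(\bar\gamma)+i(\beta,\bar\gamma)\,\ell_Y(\gamma)\big),\tag{2}$$

where $C$ depends only on $S$.

Next fix a pants decomposition $P$, with Fenchel–Nielsen coordinates $(a_\gamma,\tau_\gamma)_{\gamma\in P}$. Here $a_\gamma=\ell_Y(\gamma)$, and the twist $\tau_\gamma$ is measured in units of length. For $\mathbf n\in\mathbb Z^P$ put $T^{\mathbf n}=\prod T_\gamma^{n_\gamma}$. Given a curve $\delta$ and $L>0$, on the region where all $a_\gamma\le L$ we have

$$\ell_Y(T^{\mathbf n}\delta)=\sum_{\gamma\in P}i(\delta,\gamma)\Big(2\log\frac1{a_\gamma}+|\tau_\gamma+n_\gamma a_\gamma|\Big)+O(1),\tag{3}$$

with an error bound independent of $Y$ and $\mathbf n$. For $\mathbf n=0$ this is the length formula of Choi, Rafi and Series [5, Lemmas 7.2 and 7.3] (see also [2, Section 2]), combined with the fact that the twisting of $\delta$ about $\gamma$ differs from $\tau_\gamma/a_\gamma$ by a bounded amount [18, Section 3]. The general case follows by applying $T^{-\mathbf n}$ to $Y$, with a suitable sign convention for $\tau_\gamma$. In particular, uniformly in $\mathbf n$ and for $Y$ in a compact set,

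$$\ell_Y(T^{\mathbf n}\delta)=\sum_{\gamma\in P}|n_\gamma|\,i(\delta,\gamma)\,\ell_Y(\gamma)+O(1).\tag{4}$$

Finally, if all $n_\gamma\ge0$ and $\eta\in\mathcal{ML}$, then by [7, Proposition 3.4] and continuity,

$$\Big|i(T^{\mathbf n}\delta,\eta)-\sum_{\gamma\in P}n_\gamma\, i(\delta,\gamma)\,i(\gamma,\eta)\Big|\le i(\delta,\eta).\tag{5}$$

Thus $T_\gamma^n\delta/n\to i(\delta,\gamma)\gamma$ in $\mathcal{ML}$.

## 3 Construction and idea of the proof

We begin with the explicit examples. Suppose that $S$ contains disjoint one-holed tori $S_1$ and $S_2$. Identify the curves in $S_j$ with primitive vectors $\pm(q,p)\in\mathbb Z^2$. An irrational number $\theta_j$ determines a measured lamination $\nu_j$ in $S_j$ with $i(\nu_j,(q,p))=|p-\theta_jq|$. Let $\lambda_{\theta_1,\theta_2}$ be the union of $\partial S_1$, $\partial S_2$ and the supports of $\nu_1$ and $\nu_2$. Let $s_j(t)$ be the length of a shortest nonzero vector in the unimodular lattice

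$$\Lambda_j(t)=\big\{\big(e^{-t}q,\;e^t(p-\theta_jq)\big):(q,p)\in\mathbb Z^2\big\}.$$

**Theorem 2** *Suppose there are times $t_n\to\infty$ with $\inf_n s_1(t_n)>0$ and $s_2(t_n)\to0$. Then no backward ray along $\lambda_{\theta_1,\theta_2}$ converges in Thurston's compactification. Such times exist if $\theta_1$ has bounded and $\theta_2$ has unbounded partial quotients, and also for Lebesgue almost every pair $(\theta_1,\theta_2)$.*

To obtain minimal laminations we work in a larger space. For $2\le k\le\xi$, let $Z_k\subset\mathcal{PML}^k$ be the closure of the set of *ordered multicurves*, that is, $k$–tuples of distinct disjoint curves. It is a compact metrizable space. The entries of $z=(\nu_1,\dots,\nu_k)\in Z_k$ have pairwise zero intersection number, and we write $\operatorname{supp}z$ for the union of their supports.

Lenzhen and Masur [13] showed that the ergodic measures of a minimal foliation can be approximated simultaneously by the components of multicurves. So $Z_k$ is a natural space in which to ask what is typical.

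**Theorem 3** *Let $2\le k\le\xi$ and $r=\lfloor(\xi+1)/2\rfloor$. For all $z=(\nu_1,\dots,\nu_k)$ in a residual subset of $Z_k$, the following hold.*

(a) *The lamination $\lambda=\operatorname{supp}z$ is minimal and filling, and $\nu_1,\dots,\nu_k$ are the $k$ vertices of $\Delta(\lambda)$.*

(b) *The limit set of every backward ray along $\lambda$ is contained in $\Delta(\lambda)$, and it contains every face of $\Delta(\lambda)$ of dimension at most $r$.*

Theorem 1 is the case $k=d+1$.

**Idea of the proof** In Lenzhen's example, a large partial quotient makes a curve in one torus very short. While it is short, that torus contributes comparatively little to hyperbolic length. If the two tori pass through such periods at different times, ratios of lengths oscillate. A stretch line comes with no conformal flat metric from which to read off the short curves, but (R1) and (R2) turn out to be enough to locate them. This gives Theorem 2.

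For Theorem 3 the role of the partial quotients is played by powers of Dehn twists, as in [11] and [1]. Along a ray that stretches a pants decomposition, each crossing of a pants curve contributes at most about $4t$ to length. If a pants curve is replaced by one that twists very many times around it, the contribution is about $4t$ for a long time. Afterwards it rises above any given multiple of $t$.

We make several pants curves long, with prescribed length ratios, as Lenzhen, Modami and Rafi do in [14]. We hold their contributions at $4t$ while that of one more curve rises. This brings the ray close to a chosen point of a face. The construction persists under small perturbations, and Baire's theorem lets us repeat it infinitely often.

Section 4 proves Theorem 2. Section 5 treats the topology of $Z_k$, Section 6 contains the main length estimate, and Section 7 completes the proof of Theorem 3.

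## 4 Continued fractions and hyperbolic lengths on a torus

Throughout this section $X_t$ is a backward ray along $\lambda_{\theta_1,\theta_2}$, and constants may depend on $X_0$. Put $f(a)=a(1+|\log a|)$.

**Lemma 1** *For every curve $\beta$ there is a constant $C_\beta$ such that*

$$\ell_t(\beta)\le C_\beta\,e^t\sum_\gamma f(\ell_t(\gamma)).$$

*The sum is over those pants curves $\gamma$ of a short marking on $X_t$ for which $\beta$ crosses $\gamma$ or $\bar\gamma$. In particular $e^{-t}\ell_t(\beta)$ is bounded.*

**Proof** By compactness of $\mathcal{PML}$ and (R1), every curve $\zeta$ satisfies $i(\beta,\zeta)\le C\ell_0(\zeta)\le Ce^t\ell_t(\zeta)$. Insert this into (2), and use $\ell_t(\gamma)\ell_t(\bar\gamma)\le Cf(\ell_t(\gamma))$. □

Let $\alpha_j$ be the curve $(0,1)$ in $S_j$, so that $i(\alpha_j,(q,p))=|q|$.

**Lemma 2** *Let $t_n\to\infty$. If $\inf_n s_j(t_n)>0$, then $\inf_n e^{-t_n}\ell_{t_n}(\alpha_j)>0$. If $s_j(t_n)\to0$, then $e^{-t_n}\ell_{t_n}(\alpha_j)\to0$.*

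**Proof** We drop the index $j$. Suppose that the curve $(q,p)$ has length $a$ on $X_t$. As in Lemma 1, $|q|\le Ce^ta$. By (1) and (R2), $|p-\theta q|\,w(a)\le Ce^{-t}$. Hence the corresponding vector of $\Lambda(t)$ has norm at most

$$C\big(a+1/w(a)\big).\tag{6}$$

The boundary $\sigma$ of the torus has length $e^{-t}\ell_0(\sigma)$, so for large $t$ it is a pants curve of the short marking. Let $\gamma=(q,p)$ be the pants curve inside the torus, let $\bar\gamma=(q',p')$ be its dual, and put $a(t)=\ell_t(\gamma)$.

Suppose $a(t)\ge\epsilon$. Then $\gamma$ and $\bar\gamma$ have length bounded in terms of $\epsilon$. By (6) they give a basis of $\Lambda(t)$ whose vectors have norm at most some $M=M(\epsilon)$. The lattice is unimodular, so

$$s(t)\ge1/M\qquad\text{and}\qquad e^{-t}(|q|+|q'|)\ge1/M.$$

The second inequality and (1) give $\ell_t(\alpha)\ge c(\epsilon)e^t$.

If $s(t_n)$ is bounded below, then so is $a(t_n)$ by (6), and the first assertion follows. If $s(t_n)\to0$, then $a(t_n)\to0$ by the previous paragraph. The only curves of the marking that $\alpha$ can cross are $\gamma$, $\bar\gamma$ and $\bar\sigma$. Lemma 1 therefore gives

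$$e^{-t_n}\ell_{t_n}(\alpha)\le C\big(f(a(t_n))+f(\ell_{t_n}(\sigma))\big)\to0.\qquad\square$$

**Proof of Theorem 2** The sets of times at which the different primitive vectors of $\Lambda_2(t)$, taken up to sign, have norm less than $1$ are disjoint open intervals. Each is bounded above, because $\theta_2$ is irrational. They cannot cover a half-line, so there are times $t_n'\to\infty$ with $s_2(t_n')\ge1$.

By Lemma 1 we may pass to subsequences along which $e^{-t_n}\ell_{t_n}$ and $e^{-t_n'}\ell_{t_n'}$ converge on all curves, to functions $F$ and $F'$. By Lemma 2,

$$F(\alpha_1)>0,\qquad F(\alpha_2)=0,\qquad F'(\alpha_2)>0.$$

So $F$ and $F'$ are nonzero and not proportional, and the ray has no limit.

For $q\ne0$, the minimum over $t\in\mathbb R$ of the squared norm of the vector $(q,p)$ is $2|q|\,|p-\theta q|$. It follows that $\inf_{t\ge0}s_j(t)>0$ exactly when $\theta_j$ has bounded partial quotients. This gives the first class of examples.

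The diagonal flow on the space of unimodular lattices is mixing. Hence almost every pair of lattices has a dense forward orbit, and so admits times $t_n$ as required. Multiplying a lattice by an upper triangular matrix changes $s(t)$, $t\ge0$, by a bounded factor. The assertion about almost every $(\theta_1,\theta_2)$ now follows from Fubini's theorem. □

## 5 Approximation by multicurves

Two curves of a multicurve $M$ are *adjacent* if both lie in the boundary of one component of $S\setminus M$. Since $S$ is connected, whenever $M$ is divided into two nonempty parts, some curve of one part is adjacent to some curve of the other. For adjacent $\gamma$ and $\beta$, let $W(\gamma,\beta)$ be the component of $S\setminus(M\setminus\{\gamma,\beta\})$ that contains them.

**Lemma 3** *The mapping class group orbit of any ordered multicurve with $k$ components is dense in $Z_k$.*

**Proof** Every multicurve extends to a pants decomposition, so we may assume $k=\xi$. Let $Z(P)$ be the closure of the orbit of $P$. Suppose that $P'$ is obtained from $P$ by replacing one curve $\gamma$ with another. Then $T_\gamma^nP'\to P$, so $P\in Z(P')$. By symmetry $Z(P)=Z(P')$. Any two unordered pants decompositions are related by such replacements [9]. It remains to show that reordering $P$ does not change $Z(P)$.

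Let $\gamma,\beta\in P$ be adjacent. Then $W(\gamma,\beta)$ is a five-holed sphere or a two-holed torus. These surfaces have the same curve graph [16], which is connected and contains a pentagon. So this graph contains a closed walk $\zeta_0=\gamma,\ \zeta_1=\beta,\ \zeta_2,\dots,\zeta_n=\gamma$ with $n$ odd. Put $\zeta_{n+1}=\beta$. The replacements

$$(\zeta_0,\zeta_1)\to(\zeta_2,\zeta_1)\to(\zeta_2,\zeta_3)\to\cdots\to(\zeta_{n+1},\zeta_n)$$

exchange $\gamma$ and $\beta$. Transpositions of adjacent curves generate all permutations of $P$. □

We will use two families of nonnegative functions $\varphi_x$ on $\mathcal{ML}$. Each depends continuously on a parameter $x$ in a compact space $\mathcal C$.

**(A)** Let $\mathcal C=\mathcal{PML}$ and $\varphi_\eta=i(\eta,\cdot)$.

**(B)** For a compact set $K\subset\mathcal T$ and $s>0$, let

$$\mathcal C(K,s)=\{(X,Y,t):X\in K,\ 0\le t\le s,\ \ell_X\le e^t\ell_Y\text{ on }\mathcal{ML}\}.$$

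The function attached to $(X,Y,t)$ is the *defect* $D=e^t\ell_Y-\ell_X$.

The space in (B) is compact. Indeed, the surfaces $Y$ are uniformly thick, so the curves of their short markings have bounded length on $Y$, and hence on $X$. Only finitely many markings occur, which confines $Y$ to a compact set.

By (4) and (5), both families have the following property. Given disjoint curves $\gamma,\beta$ and a curve $\delta$, uniformly in $x\in\mathcal C$ and $n,m\ge0$,

$$\varphi_x(T_\gamma^nT_\beta^m\delta)=n\,i(\delta,\gamma)\,\varphi_x(\gamma)+m\,i(\delta,\beta)\,\varphi_x(\beta)+O(1).\tag{7}$$

For a tuple or a multicurve $z$, let $V(z)$ be the set of $x\in\mathcal C$ such that $\varphi_x$ vanishes on all entries of $z$. In case (B), if $X_t$ is a backward ray along $\operatorname{supp}z$ with $X_0\in K$, then $(X_0,X_t,t)\in V(z)$ for all $t\le s$.

The next lemma says that $k$ curves, after a small perturbation, can impose any open condition that a larger multicurve imposes.

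**Lemma 4** *In either case, let $\mathcal O\subset\mathcal C$ be open. Then $\Omega=\{z\in Z_k:V(z)\subset\mathcal O\}$ is open. If an ordered multicurve $\Gamma\in Z_k$ is contained in a multicurve $M$ with $V(M)\subset\mathcal O$, then $\Gamma$ lies in the closure of $\Omega$.*

**Proof** The set $\Omega$ is open because $\mathcal C\setminus\mathcal O$ is compact. For the second assertion we use induction on the number of curves in $M\setminus\Gamma$. If there are none, then $\Gamma\in\Omega$.

Otherwise choose adjacent curves $\gamma\in\Gamma$ and $\beta\in M\setminus\Gamma$, and a curve $\delta\subset W(\gamma,\beta)$ that crosses both. Put $\gamma_m=T_\gamma^{m^2}T_\beta^m\delta$. Let $\Gamma_m$ be $\Gamma$ with $\gamma$ replaced by $\gamma_m$, and let $M_m=(M\setminus\{\gamma,\beta\})\cup\{\gamma_m\}$. By (5), $\Gamma_m\to\Gamma$.

If $x\in V(M_m)$, then (7) and nonnegativity give $\varphi_x(\gamma)=O(1/m)$ and $\varphi_x(\beta)=O(1/m)$. So any limit of points of $V(M_m)$, as $m\to\infty$, lies in $V(M)$. By compactness $V(M_m)\subset\mathcal O$ for large $m$. By induction $\Gamma_m\in\overline\Omega$, and therefore $\Gamma\in\overline\Omega$. □

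**Lemma 5** *Assertion (a) of Theorem 3 holds on a residual subset of $Z_k$.*

**Proof** We use family (A) and fix a metric on $\mathcal{PML}$. Let $\Delta(z)$ be the set of convex combinations of the entries of $z$. It depends continuously on $z$, and $\Delta(z)\subset V(z)$. Consider the following conditions on $z=(\nu_1,\dots,\nu_k)$.

1. The functions $i(\nu_j,\cdot)$ on the set of curves are linearly independent.
2. For a given curve $\alpha$, no $\nu_j$ equals $\hat\alpha$.
3. For a given $\epsilon>0$, the set $V(z)$ lies in the open $\epsilon$–neighborhood of $\Delta(z)$.

Each condition is open. The first holds for all multicurves, so it is dense. The second is dense because a component $\alpha$ of a multicurve can be replaced by $T_\alpha^n\delta$, where $\delta$ crosses $\alpha$ and no other component.

To see that the third is dense, let $\Gamma=(\gamma_1,\dots,\gamma_k)$ be a multicurve, and choose small open neighborhoods $B_j$ of the points $\hat\gamma_j$. Extend $\Gamma$ to a pants decomposition $P$. Call a curve *good* if it lies in $\bigcup B_j$.

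If $P$ has a curve that is not good, choose adjacent curves $\gamma,\beta\in P$ with $\gamma$ good and $\beta$ not good. Take a pants decomposition $(\gamma',\beta')$ of $W(\gamma,\beta)$ in which both curves cross $\gamma$. Replace $(\gamma,\beta)$ by $(T_\gamma^n\gamma',T_\gamma^n\beta')$ with $n$ large. Both new curves are close to $\hat\gamma$. After finitely many such steps we obtain a pants decomposition $P'$ consisting of good curves, whose $j$th curve lies in $B_j$ for $j\le k$.

A measured lamination that does not cross $P'$ is supported in $P'$, so $V(P')=\Delta(P')$. If the $B_j$ are small enough, this set lies in the open $\epsilon/2$–neighborhood $\mathcal O$ of $\Delta(\Gamma)$. Lemma 4 provides $z\in\prod B_j$ with $V(z)\subset\mathcal O$. If the $B_j$ are small enough, $z$ satisfies condition 3.

Thus for a residual set of $z$, the $\nu_j$ are independent, none of them is a curve, and $V(z)=\Delta(z)$. Suppose that some curve $\alpha$ does not cross $\lambda=\operatorname{supp}z$. Then $\hat\alpha$ is a convex combination of the $\nu_j$, so some $\nu_j$ equals $\hat\alpha$, a contradiction. Hence $\lambda$ crosses every curve, and so it is minimal and filling. Finally $\Delta(z)\subset\Delta(\lambda)\subset V(z)=\Delta(z)$, so the $\nu_j$ are the vertices of $\Delta(\lambda)$. □

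## 6 The contribution of a pants curve along the ray

Let $P$ be a pants decomposition. For each $\gamma\in P$, choose a curve that crosses $\gamma$ and no other curve of $P$. Let $h_\gamma$ be the Dehn twist about it, and put $\delta_\gamma=h_\gamma(\gamma)$. Then $\delta_\gamma$ also crosses $\gamma$ and no other curve of $P$.

Call $J\subset P$ *separated* if no two of its curves are adjacent. In that case the mapping classes $T_\gamma^nh_\gamma$, $\gamma\in J$, have disjoint supports.

Put

$$c_\gamma=2\log(1/a_\gamma)+|\tau_\gamma|.$$

By (3), this is the length that a fixed curve gains each time it crosses $\gamma$, up to a bounded error. Estimates for the twisting about a stretched curve, related to Step 2 below, appear in Dumas, Lenzhen, Rafi and Tao [6, Section 3].

**Lemma 6** *Let $P$ be an ordered pants decomposition, and let $U\subset Z_k$ be an open set containing the tuple of its first $k$ curves. Let $J\subset P$ be separated, $\kappa\in P\setminus J$, $K\subset\mathcal T$ compact, and $R\ge5$. There is a constant $C$ such that, for all sufficiently large $t_1$, some nonempty open set $U'\subset U$ has the following property.*

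*If $z\in U'$ and $X_t$ is a backward ray along $\operatorname{supp}z$ with $X_0\in K$, then at some time $t\ge t_1$ all curves of $P$ have length at most $1$, and*

$$c_\kappa=Rt,\qquad |c_\gamma-4t|\le C\quad(\gamma\in J),\qquad c_\gamma\le4t+C\quad(\gamma\in P\setminus\{\kappa\}).$$

**Proof** Below, $C$ and the $O(1)$ terms depend only on $P$, $K$ and the maps $h_\gamma$. We take $t_1\ge1$ larger than these constants, and so large that $e^{-t_1}\ell_X(\gamma)\le1/4$ for all $X\in K$ and $\gamma\in P$. We then take $N$ large, put $t_2=\log N>t_1$, and finally take $N'$ large in terms of $N$.

**Step 1: the set $U'$** Define

$$F=T_\kappa^Nh_\kappa\prod_{\gamma\in J}T_\gamma^{N'}h_\gamma,\qquad P'=F(P).$$

The map $F$ fixes the curves of $P$ outside $J\cup\{\kappa\}$, and

$$F(\kappa)=T_\kappa^N\delta_\kappa,\qquad F(\gamma)=T_\gamma^{N'}T_\kappa^N\delta'_\gamma\quad(\gamma\in J),$$

where $\delta_\gamma'=h_\kappa(\delta_\gamma)$. The curve $\delta'_\gamma$ crosses $\gamma$, possibly $\kappa$, and no other curve of $P$. For $N$ large and then $N'$ large, $P'$ is as close to $P$ as we like. In particular its first $k$ curves form a point of $U$.

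Let $\mathcal O\subset\mathcal C(K,t_2)$ be the open set of triples $(X,Y,t)$ such that

- (i) $D(F(\gamma))<1$ for $\gamma\in J\cup\{\kappa\}$;
- (ii) $D(\gamma)<\ell_X(\gamma)/t_2$ for $\gamma\in P\setminus\{\kappa\}$;
- (iii) either $t>t_1$ or $D(\kappa)<\ell_X(\kappa)/t_1$.

We claim that $V(P')\subset\mathcal O$. On $V(P')$, condition (i) is clear, and so is (ii) for $\gamma\notin J$. Applying (7) on $\mathcal C(K,t_1)$ to $T_\kappa^N\delta_\kappa$ gives (iii) for large $N$. With $N$ fixed, applying (7) on $\mathcal C(K,t_2)$ to $T_\gamma^{N'}(T_\kappa^N\delta_\gamma')$ gives (ii) for $\gamma\in J$ and large $N'$.

By Lemma 4, the set $U'=\{z\in U:V(z)\subset\mathcal O\}$ is open and nonempty. Fix a ray as in the statement. It satisfies (i)–(iii) for all $t\le t_2$.

**Step 2: lengths and twists** Let $a_\gamma,\tau_\gamma$ be the coordinates of $X_t$, and put $b_\gamma=e^{-t}\ell_0(\gamma)$. By (R1), $b_\gamma\le a_\gamma$. By (ii) and (iii),

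$$a_\gamma/b_\gamma\le1+1/t\tag{8}$$

holds for $\gamma\ne\kappa$ and $t\in[t_1,t_2]$, and also for $\gamma=\kappa$ and $t=t_1$. In these cases $a_\gamma\le1/2$.

Consider any $t\in[t_1,t_2]$ at which $a_\kappa\le1$. For $n\in\mathbb Z$ put

$$G_\gamma(n)=2\log(1/a_\gamma)+|\tau_\gamma+na_\gamma|-|n|\,b_\gamma.$$

Apply (3) at $X_t$ and (4) at $X_0$. For each of the curves $\delta=\delta_\gamma,\delta_\gamma'$ we obtain

$$e^{-t}D(T^{\mathbf n}\delta)=\sum_{\gamma\in P}i(\delta,\gamma)\,G_\gamma(n_\gamma)+O(1).\tag{9}$$

Since $D\ge0$, taking $\delta=\delta_\gamma$ shows that

$$G_\gamma(n)\ge-C\qquad\text{for all }\gamma\in P,\ n\in\mathbb Z.\tag{10}$$

Now (i), (9) and (10) give

$$G_\kappa(N)\le C,\qquad G_\gamma(N')\le C\quad(\gamma\in J).\tag{11}$$

In (10), let $n$ be an integer nearest to $-\tau_\gamma/a_\gamma$. This yields

$$|\tau_\gamma|\le\frac{a_\gamma}{b_\gamma}\Big(2\log\frac1{a_\gamma}+C\Big).$$

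Whenever (8) holds, it follows that

$$\log(1/a_\gamma)=t+O(1),\qquad|\tau_\gamma|\le2t+C,\qquad c_\gamma\le4t+C.\tag{12}$$

For $\gamma\in J$, inequality (11) gives

$$2\log(1/a_\gamma)+\tau_\gamma+N'(a_\gamma-b_\gamma)\le C.$$

Since $a_\gamma\ge b_\gamma$, we get $\tau_\gamma\le-2t+C$. Together with (12), this shows that $c_\gamma=4t+O(1)$. So the required estimates for $\gamma\ne\kappa$ hold at every $t\in[t_1,t_2]$ with $a_\kappa\le1$.

For $\kappa$, inequality (11) gives

$$2\log(1/a_\kappa)\le Nb_\kappa+C,\qquad Na_\kappa\le Nb_\kappa+|\tau_\kappa|+C.\tag{13}$$

**Step 3: the contribution of $\kappa$ reaches $Rt$** At time $t_1$ we have $a_\kappa\le1/2$, and (12) gives $c_\kappa\le4t_1+C<Rt_1$. Let $t_*\in[t_1,t_2]$ be the largest time such that $a_\kappa\le1$ and $c_\kappa\le Rt$ throughout $[t_1,t_*]$. On this interval $|\tau_\kappa|\le R\log N$, so by (13),

$$a_\kappa\le b_\kappa+\frac{R\log N+C}{N}.\tag{14}$$

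In particular $a_\kappa\le1/2$ on $[t_1,t_*]$ if $N$ is large.

Suppose $t_*=t_2$. At this time $Nb_\kappa=\ell_0(\kappa)\le C$. The first inequality in (13) then bounds $a_\kappa$ below by a positive constant independent of $N$. But (14) gives $a_\kappa\le(R\log N+2C)/N$, which is impossible for large $N$.

Hence $t_*<t_2$. Since $a_\kappa\le1/2$ at $t_*$, continuity of the ray forces $c_\kappa=Rt_*$ there. The time $t_*$ has all the required properties. □

## 7 The limit set of $X_t$

Some pants decomposition of $S$ has a separated subset with $r$ curves. To see this, cut off $g$ one-holed tori and take one curve in each. Decompose the remaining planar surface into a chain of $g+p-2$ pairs of pants, and take every other curve of the chain. This gives $g+\lfloor(g+p-2)/2\rfloor=r$ curves.

**Proof of Theorem 3** Assertion (a) is Lemma 5. Suppose that $z$ satisfies it, and let $X_t$ be a backward ray along $\lambda=\operatorname{supp}z$. By (R2), $\ell_t(\nu_1)\to0$, so the ray leaves every compact set. If $\rho_n\ell_{t_n}\to i(\eta,\cdot)$, then

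$$i(\eta,\nu_1)=\lim\rho_n\ell_{t_n}(\nu_1)=0.$$

Since $\lambda$ is minimal and filling, $\eta$ is supported in $\lambda$. So the limit set lies in $\Delta(\lambda)$.

To produce limit points, fix a set $J\subset\{1,\dots,k\}$ with $1\le|J|\le r$, an index $e\in\{1,\dots,k\}\setminus J$, and positive rational numbers $x_j$ for $j\in J\cup\{e\}$. Put

$$\eta(z)=\sum_{j\in J\cup\{e\}}x_j\nu_j.$$

List the curves on $S$ as $\alpha_1,\alpha_2,\dots$, and exhaust $\mathcal T$ by increasing compact sets $K_m$. Let $E_m\subset Z_k$ consist of those $z$ with the following property: for every backward ray along $\operatorname{supp}z$ that starts in $K_m$, there are $t\ge m$ and $\rho>0$ such that

$$|\rho\,\ell_t(\alpha_s)-i(\eta(z),\alpha_s)|<1/m\qquad(s\le m).\tag{15}$$

We claim that $E_m$ contains a dense open set.

Let $U\subset Z_k$ be open and nonempty. By Lemma 3 there is an ordered pants decomposition $P^0=(\gamma_1,\dots,\gamma_\xi)$ whose first $k$ curves form a point $\Gamma\in U$ and in which $\{\gamma_j:j\in J\}$ is separated. Shrink $U$ around $\Gamma$ so that

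$$|i(\eta(z),\alpha_s)-i(\eta(\Gamma),\alpha_s)|<1/(3m)\qquad(z\in U,\ s\le m).$$

For a large integer $n$ and $j\in J$, put

$$n_j=\Big\lfloor\frac{nx_j}{i(\delta_{\gamma_j},\gamma_j)\,\ell_O(\gamma_j)}\Big\rfloor,\qquad R=\frac{4nx_e}{\ell_O(\gamma_e)}.$$

Let $P^n$ be the image of $P^0$ under $\prod_{j\in J}T_{\gamma_j}^{n_j}h_{\gamma_j}$. Its curves with indices in $J$ are $\gamma_j^n=T_{\gamma_j}^{n_j}\delta_{\gamma_j}$, and they are still separated. The other curves are unchanged. By (5), $\gamma_j^n/n\to x_j\hat\gamma_j$.

Consequently the weighted multicurves

$$\omega=\frac1{4n}\Big(4\sum_{j\in J}\gamma_j^n+R\gamma_e+\sum_{j\notin J\cup\{e\}}u_j\gamma_j\Big)$$

converge to $\eta(\Gamma)$ as $n\to\infty$, uniformly over all weights $u_j\in[0,5]$. Fix $n$ so large that $R\ge5$, the first $k$ curves of $P^n$ lie in $U$, and every such $\omega$ satisfies

$$|i(\omega,\alpha_s)-i(\eta(\Gamma),\alpha_s)|<1/(3m)\qquad(s\le m).$$

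Apply Lemma 6 to $P^n$, with separated set $\{\gamma_j^n:j\in J\}$, $\kappa=\gamma_e$, $K=K_m$, and a large $t_1\ge m$. Consider any $z\in U'$ and any backward ray along $\operatorname{supp}z$ that starts in $K_m$. At the time $t$ given by the lemma, the numbers $u_j=c_{\gamma_j}/t$ for $j\notin J\cup\{e\}$ lie in $[0,5]$. By (3),

$$\frac{\ell_t(\alpha_s)}{4nt}=i(\omega,\alpha_s)+O(1/t_1)\qquad(s\le m),$$

where the implied constant does not depend on $t_1$, $z$ or the ray. For $t_1$ large, (15) holds with $\rho=1/(4nt)$. Thus $U'\subset E_m$, which proves the claim.

There are countably many choices of $J$, $e$, $(x_j)$ and $m$. By Baire's theorem, a residual set of $z$ satisfies (a) and belongs to all the corresponding sets $E_m$. For such $z$, every backward ray along $\lambda$ accumulates at the class of each $\eta(z)$. These classes are dense in every face of $\Delta(\lambda)$ of dimension between $1$ and $r$. The limit set is closed, so it contains these faces and their vertices. □

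Two questions are left open. We do not know whether every lamination with at least two nonatomic ergodic measures is the stump of some nonconvergent anti-stretch ray. Nor do we know the largest possible dimension of the limit set for a minimal filling stump when $\xi\ge4$. By Theorem 1 it lies between $\lfloor(\xi+1)/2\rfloor$ and $\xi-1$.
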